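# Sinai diffusion with random absorbers in a Lévy force field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schrödinger operator with potential $\phi^2+\phi'+\kappa$ describes diffusion in a force field $\phi$ among Poisson absorbers $\kappa$ of density $\rho$. For a Gaussian white noise $\phi$, Grabsch, Texier and Tourigny found that the integrated density of states $N(E)$ vanishes like $E^\nu$, with $\nu=\sqrt{\mu^2+2\rho/g}$. We allow $\phi$ to be any Lévy noise whose primitive is not monotone, and prove that $N(E)$ factorises at low energy into two escape probabilities. We compute these up to a factor $1+o(1)$ in two regimes. Under Cramér's condition the power law persists, and we obtain its exponent and its prefactor. For convolution-equivalent jumps the exponent freezes above a critical density of absorbers. For stable force fields the law becomes logarithmic.

## 1 Introduction

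Much of our knowledge of one-dimensional disordered systems comes from solvable models, and it is seldom clear how far it extends. This paper addresses that question for the low-energy spectrum of Sinai diffusion with absorbers.

### 1.1 Diffusion with absorption in a Lévy environment

Consider the diffusion with generator

$$\mathscr G=e^{-2\Phi}\frac{d}{dx}e^{2\Phi}\frac{d}{dx}-\kappa,\qquad \kappa(x)=\sum_j v_j\,\delta(x-x_j).$$

Here $\Phi$ is a Lévy process and $\phi=\Phi'$ is the force field. The $x_j$ form a Poisson process of density $\rho>0$, and $x_1$ is the first of them to the right of the origin. The weights are independent copies of a variable $v\in(0,\infty]$; an infinite weight imposes a Dirichlet condition. The three sources of randomness are independent. **We assume throughout that $\Phi$ is not monotone.**

The operator $-\mathscr G$ is conjugate to

$$\mathscr H=-\frac{d^2}{dx^2}+\phi^2+\phi'+\kappa ,$$

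and this conjugacy defines $\mathscr H$ when $\Phi$ has jumps. Let $N(E)$ be its integrated density of states per unit length. The averaged return probability density of the diffusion is $P(t)=\int e^{-Et}\,dN(E)$.

### 1.2 The low-energy spectrum

When $\Phi$ is a Brownian motion with drift $\mu g$ and variance $g$, Texier & Hagendorf [2] and Le Doussal [3] found a power law for dilute, efficient absorbers. Grabsch, Texier & Tourigny [1] extended the exponent $\nu=\sqrt{\mu^2+2\rho/g}$ to all parameter values by a Hankel series. They computed the prefactor for exponential weights and conjectured it for other weights. Their method uses a differential equation for the Fourier transform of the Riccati density. That equation becomes non-local as soon as $\Phi$ has jumps.

Lévy noises have been studied separately as scalar potentials [4] and as superpotentials [5]. The closest result for a non-Gaussian force field with killing is due to Gantert, Popov & Vachkovskaia [6]. For a random walk in a random environment with soft obstacles, they showed on the logarithmic scale that the annealed survival probability decays with an exponent equal to the sum of two Cramér roots. The exponent in regime I below is the continuum counterpart of theirs. Our aim is the asymptotic equivalent of $N(E)$, with its constant, both in that regime and beyond it.

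### 1.3 Main result

Let $X$ stand for either of the processes $X_\pm=\pm2\Phi$. Subscripts $\pm$ will record the choice. Let $\mathsf n$ be the Lévy measure of $X$, and put

$$\Lambda(s)=\ln\mathbb E\,e^{sX(1)},\qquad \bar{\mathsf n}(y)=\mathsf n((y,\infty)),\qquad J_x=\int_0^xe^{X(y)}dy,\qquad J=J_{x_1},$$

$$Z=\inf\Big\{\int_0^\infty e^{-X}w'^2\,dx+\sum_{x_j>0}v_je^{-X(x_j)}w(x_j)^2:\ w(0)=1,\ w\text{ of compact support}\Big\}.$$

Thus $Z$ is the conductance between the origin and the absorbers on one side. The *escape probability* $\Pi(E)$ is the probability that the solution of

$$-(e^{-X}w')'+e^{-X}\kappa\,w=E\,e^{-X}w \tag{1.1}$$

with $w(0)=1$, $w'(0)=0$ reaches zero before $w'$ becomes positive.

For each sign we distinguish two regimes.

**I (Cramér).** There is $\theta>0$ with $\Lambda(\theta)=\rho$ and finite left derivative $\Lambda'(\theta)$. The process $X$ is not confined to a lattice, and $\mathbb E\ln^+(1/v)<\infty$.

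**II (Large jumps).** There is $\theta\ge0$ with $\Lambda(\theta)<\rho$. The tail $\bar{\mathsf n}$ is positive and convolution equivalent of index $\theta$, meaning that for every real $r$

$$\lim_{y\to\infty}\frac{\bar{\mathsf n}(y-r)}{\bar{\mathsf n}(y)}=e^{\theta r},\qquad \lim_{b\to\infty}\limsup_{y\to\infty}\int_{(b,y-b]}\frac{\bar{\mathsf n}(y-y')}{\bar{\mathsf n}(y)}\,\mathsf n(dy')=0. \tag{1.2}$$

The case $\theta=0$ is the subexponential one. Below, $\sim$ means that the ratio tends to one.

**Theorem.** *For every non-monotone Lévy process $\Phi$ and every distribution of the weights,*

$$\boxed{N(E)\sim\rho\,\Pi_+(E)\,\Pi_-(E)\qquad\text{as }E\to0+.} \tag{1.3}$$

*In regime I, with $v$ independent of $Z$,*

$$\boxed{\rho\,\Pi(E)\sim\frac{\mathbb E[J^{\theta-1}]\;\mathbb E\big[\theta Z^{1-\theta}+\rho\,(Z+v)^{-\theta}\big]}{\Lambda'(\theta)}\;E^\theta .} \tag{1.4}$$

*In regime II,*

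$$\boxed{\rho\,\Pi(E)\sim\mathbb E[J^\theta]\;\mathbb E[Z^{-\theta}]\;\bar{\mathsf n}\big(\ln(1/E)\big).} \tag{1.5}$$

*The constants are finite and positive. If each sign is in one of the two regimes, then $P(t)\sim\Gamma(1+\nu)N(1/t)$ as $t\to\infty$, where $\nu=\theta_++\theta_-$.*

If $\Phi$ has all exponential moments, both Cramér roots exist automatically.

### 1.4 Outline of the paper

Section 2 sets up the Riccati process. Section 3 proves (1.3) from an exact reflection identity. Sections 4 and 5 prove (1.4) and (1.5). They adapt to a nonlinear process with killing two classical ideas: the change of measure behind Cramér–Kesten–Goldie estimates [7, 8], and the principle of a single big jump [9]. Section 6 gives examples, and Section 7 returns to the diffusion.

## 2 Methodology

### 2.1 The Riccati variable

Equation (1.1) with $X=X_-$ is the eigenvalue equation of $-\mathscr G$. The choice $X=X_+$ is its mirror image: reflecting an interval changes $\Phi$ into $-\Phi$ in law and preserves the law of the absorbers.

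Write $dK=\kappa\,dx$. The variable $z=w'/w$ obeys the pathwise equation

$$d(e^{-X}z)=e^{-X}\{-(E+z^2)\,dx+dK\}. \tag{2.1}$$

We call $x$ "time". At a zero of $w$, the strong Markov process $z$ explodes to $-\infty$ and restarts from $+\infty$. Until explosion, solutions increase with their initial value and decrease with $E$. The process can become negative only by passing through $0$. It can become positive again only at an absorber or by exploding.

Let $T$ be the first explosion time. Unless a subscript on $\mathbb P$ or $\mathbb E$ indicates another starting point, $z(0)=+\infty$. The zeros of $w$ form a renewal process, so Sturm's oscillation theorem gives

$$N(E)=1/\mathbb E\,T. \tag{2.2}$$

We use three elementary facts about Lévy processes.

* **(F1)** Since $X$ is not monotone, each of $\int_0^xe^{X}$ and $\int_0^xe^{-X}$ exceeds any given constant with positive probability, for some $x$.
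* **(F2)** By time reversal, $\int_0^xe^{X(x)-X(y)}dy$ has the law of $J_x$.
* **(F3)** If $s\geq0$ and $\Lambda(s)<\infty$, then $\mathbb E\sup_{y\le x}e^{sX(y)}\le C(1+x)e^{x\max(\Lambda(s),0)}$. This follows by splitting $[0,x]$ into unit intervals.

### 2.2 Negative excursions

While $z\le0$, put $u=-z$, so that

$$d(e^{-X}u)=e^{-X}\{(E+u^2)\,dx-dK\}. \tag{2.3}$$

An *excursion* ends when $u$ reaches $+\infty$ (escape) or becomes negative. Let $h_E(u_0)$ be the probability of escape from $u_0\ge0$, and write $h=h_0$. This probability increases with $u_0$ and with $E$, and $\Pi(E)=h_E(0)$. Let $\tau(E)$ be the mean duration of the excursion started at $0$.

**Lemma.**

(a) *For $E>0$ we have $\mathbb ET<\infty$ and $\Pi(E)>0$. Also $h(u)>0$ for $u>0$.*

(b) *The mean time taken by $z$ to descend from $+\infty$ to $[0,y]$, where $y>0$, is at most a finite constant $t_0(y)$ independent of $E\ge0$.*

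(c) *As $E\downarrow0$, we have $h_E(u)\downarrow h(u)$, $\Pi(E)\to0$ and $\tau(E)\to1/\rho$. The value of $z$ at the end of the excursion started at $0$ converges in law to $v$.*

*Proof.* Any bounded interval is free of absorbers with positive probability, independently of $X$.

(a) Without absorbers, $(e^{-X}z)'\le-Ee^{-X}$. By (F1), $z$ therefore reaches $0$ with positive probability when $E>0$. Once $u>0$, we have $(e^{X}/u)'\le-e^{X}$, so (F1) gives escape with positive probability. In particular $\mathbb P(T\le x)>0$ for some $x$. Every other starting point explodes no later than $+\infty$ does, so $T$ has a geometric tail.

(b) By comparison it suffices to take $E=0$. Without absorbers, $1/z(x)$ has the law of $\int_0^xe^{-X}$. Apply (F1) and repeated trials as in (a).

(c) Choose $r$ such that $\sup_{[0,1]}|X|\le r$ has positive probability, and work on that event, with $0\le E\le1$. If $u_0>e^r$ and there is no absorber, escape occurs before time 1. If $u_0\le e^r$, then $u$ stays bounded on a short fixed interval, and a large enough total weight in that interval makes it negative. So the duration of an excursion has a geometric tail, uniformly in $u_0$ and $E$.

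In particular, a zero-energy excursion that does not escape becomes negative at a finite time. By continuity the same happens for small $E$, so $h_E\downarrow h$. Finally, for $u_0=0$ we have $u\to0$ uniformly on $[0,x_1)$ as $E\to0$. For small $E$ the excursion therefore ends at $x_1$, with $z\to v_1$. The uniform tail bound gives $\tau\to1/\rho$. ∎

### 2.3 The zero-energy problem

Let $Z_L$ be the infimum defining $Z$, restricted to functions that vanish on $[L,\infty)$. Then $Z_L\downarrow Z$, and $Z_L=-w'(0)$ for the minimiser. The zero-energy solution started at $u_0$ escapes before time $L$ if $u_0>Z_L$, and does not if $u_0<Z_L$. Hence $h$ agrees with the distribution function of $Z$ at its points of continuity.

By reflection, $Z_L$ has the law at time $L$ of the process (2.1) with $E=0$ and $X$ replaced by $-X$. The law of $Z$ is therefore stationary for that process.

## 3 Factorisation of the integrated density of states

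Fix $E>0$, and let $\sigma$ be the first time at which $z=0$. Sturm's theorem on $[0,L]$ identifies three events:

* $T>L$ means that the Dirichlet–Dirichlet ground state energy exceeds $E$.
* $T>L$ and $z(L)>0$ means that the Dirichlet–Neumann one does.
* For the process started at $0$, $T>L$ means that the Neumann–Dirichlet one does.

Reflection preserves the first problem and exchanges the other two. Therefore

$$\mathbb P(T_+>L)=\mathbb P(T_->L),\qquad \mathbb P_0(T_+>L)=\mathbb P\big(T_->L,\ z_-(L)>0\big).$$

Subtract these identities and integrate over $L$. The left-hand side gives $\mathbb ET_+-\mathbb E_0T_+=\mathbb E\sigma_+$. The right-hand side gives the mean time that $z_-$ spends in negative excursions before exploding. These excursions are independent and identically distributed, and their number has mean $1/\Pi_-$. Wald's identity yields the exact relation

$$\mathbb E\,\sigma_+=\tau_-/\Pi_-. \tag{3.1}$$

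Now cut the path of $z_+$ into cycles, each consisting of an excursion and the subsequent return to $0$. Let $z'$ be the position at the end of the excursion, with $z'=+\infty$ after an escape. Let $\bar\sigma$ be the mean return time from $z'$. The cycles up to and including the first escape have a total length distributed as $T_+$. By Wald's identity and (2.2),

$$N=\frac{\Pi_+}{\tau_++\bar\sigma}. \tag{3.2}$$

Comparison and part (b) of the Lemma give $\mathbb E\sigma_+-t_0(y)\le\mathbb E_y\sigma_+\le\mathbb E\sigma_+$. So, for every $y>0$,

$$\mathbb P(z'\ge y)\,\big(\mathbb E\sigma_+-t_0(y)\big)\le\bar\sigma\le\mathbb E\sigma_+ .$$

By (3.1) and part (c), $\mathbb E\sigma_+\sim1/(\rho\Pi_-)\to\infty$, while $z'$ converges in law to $v>0$. Letting $E\to0$ and then $y\to0$, we obtain $\bar\sigma\sim1/(\rho\Pi_-)$. Equation (3.2) now proves (1.3).

## 4 The Cramér regime

### 4.1 Change of measure

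Define $\tilde{\mathbb P}$ by the martingale $e^{\theta X(x)-\rho x}$. Under $\tilde{\mathbb P}$, $X$ is a Lévy process with mean $\Lambda'(\theta)\in(0,\infty)$ and Lévy measure $\tilde{\mathsf n}(dy)=e^{\theta y}\mathsf n(dy)$. Moreover $\tilde{\mathbb P}(X(x)\le1)\le e^{\theta-\rho x}$.

Fix a small $\delta>0$, and take $0\le u_0\le\delta$ with $u_0+E>0$. Let $\bar u\ge u$ be the solution of (2.3) without absorbers:

$$\bar u(x)=e^{X(x)+D(x)}\Big(u_0+E\int_0^xe^{-X-D}dy\Big),\qquad D(x)=\int_0^x\bar u\,dy. \tag{4.1}$$

Let $S$ be its first passage time above $\delta$. Put

$$I_x=\int_0^xe^{-X}dy,\qquad \omega(u)=\theta u+\rho\,\mathbb P(v\le u),\qquad A_x=\int_0^x\omega(\bar u)\,dy,\qquad G_E(u)=u^{-\theta}h_E(u).$$

The increments of $\ln\bar u$ dominate those of $X$. Hence $S<\infty$ almost surely under $\tilde{\mathbb P}$. For the same reason, the mean time spent by $\ln\bar u$ in any unit interval is bounded by a constant independent of $u_0$, $E$ and $\delta$. This has two consequences.

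First, $\tilde{\mathbb E}A_S\le\varepsilon(\delta):=C\int_0^{e\delta}\omega(u)\,du/u$. This tends to $0$ with $\delta$ because $\mathbb E\ln^+(1/v)<\infty$. The bound holds for every starting point, so expanding the exponential and using the Markov property (Khas'minskii's lemma) gives

$$\tilde{\mathbb E}\,e^{A_S}\le\frac1{1-\varepsilon(\delta)}. \tag{4.2}$$

Second, the compensation formula shows that the overshoot is uniformly tight:

$$\tilde{\mathbb P}\big(\bar u(S)>\delta e^y\big)\le C\int_{y-1}^\infty\tilde{\mathsf n}((r,\infty))\,dr\;\longrightarrow\;0\qquad(y\to\infty). \tag{4.3}$$

Let $R\le S$ be a stopping time of $X$, positive almost surely if $u_0=0$. If no absorber occurs before $R$, then $u(R)=\bar u(R)$. Conversely, escape requires that $R<\infty$ and that every absorber before $R$ has weight at most $\bar u$. By the Markov property and monotonicity,

$$\mathbb E\big[e^{-\rho R}h_E(\bar u(R))\big]\le h_E(u_0)\le\mathbb E\Big[e^{-\rho R+\rho\int_0^R\mathbb P(v\le\bar u(x))dx}\,h_E(\bar u(R))\Big].$$

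Here both expectations are restricted to $R<\infty$, and $\mathbb P(v\le\cdot)$ is the distribution function of the weights.

Passing to $\tilde{\mathbb P}$ replaces $e^{-\rho R}$ by $e^{-\theta X(R)}$. By (4.1), $e^{-X(R)}\bar u(R)$ lies between $u_0+EI_R$ and $e^{D(R)}(u_0+EI_R)$. We obtain the basic inequality

$$\tilde{\mathbb E}\big[(u_0+EI_R)^\theta G_E(\bar u(R))\big]\le h_E(u_0)\le\tilde{\mathbb E}\big[(u_0+EI_R)^\theta e^{A_R}G_E(\bar u(R))\big]. \tag{4.4}$$

### 4.2 Zero energy

We show that $G=G_0$ has a limit $c\in(0,\infty)$ at the origin.

Take $E=0$ and $R=S$ in (4.4). Since $G\le\delta^{-\theta}$ on $[\delta,\infty)$, (4.2) shows that $G$ is bounded. By (4.3) and part (a) of the Lemma, $G$ is also bounded below by a positive constant near $0$.

Let $u_i\to0$. Since $h$ is monotone, Helly's theorem provides a subsequence along which $G(u_ie^y)$ converges to a bounded function $G_*(y)$ at its points of continuity. Apply (4.4) with $u_0=u_ie^y$ and $R=\min(x,S)$. Almost surely $R=x$ for large $i$, while $\bar u(x)/u_0\to e^{X(x)}$ and $A_R\to0$. Also $A_R\le x\,\omega(\delta)$. Bounded convergence gives

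$$G_*(y)=\tilde{\mathbb E}\,G_*(y+X(x))\qquad\text{for almost every }y.$$

Average this identity over an exponentially distributed $x$. The Choquet–Deny theorem [10] states that a bounded function invariant under convolution with a probability measure is almost everywhere periodic with respect to every point of its support. As $X$ is non-lattice, $G_*$ is constant. Monotonicity of $h$ makes the convergence locally uniform, so

$$G(ue^y)-G(u)\to0\quad\text{as }u\to0,\ \text{locally uniformly in }y. \tag{4.5}$$

Using (4.4) with $R=S$ once more, we find, for every $u_0\le\delta$,

$$|G(u_0)-G(\delta)|\le\frac{\varepsilon(\delta)}{1-\varepsilon(\delta)}\sup G+\tilde{\mathbb E}\,|G(\bar u(S))-G(\delta)|.$$

By (4.3) and (4.5), the right-hand side tends to $0$ with $\delta$, uniformly in $u_0$. Hence

$$h(u)\sim c\,u^\theta\qquad(u\to0). \tag{4.6}$$

### 4.3 Low energy

By the definition of $\tilde{\mathbb P}$ and (F2),

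$$\mathcal I(\eta):=\tilde{\mathbb E}\int_0^\infty e^{\eta x}\,d(I_x^\theta)=\theta\int_0^\infty e^{-(\rho-\eta)x}\,\mathbb E[J_x^{\theta-1}]\,dx .$$

This is finite for small $\eta\geq0$. For $\theta\ge1$, use (F3) and $\Lambda(\theta-1)<\rho$. For $\theta<1$, note that $J_x\ge e^{-1}\min(x,\xi)$, where $\xi$ is the exit time of $X$ from $[-1,1]$. Since $\mathbb P(\xi\le x)\le Cx$, this gives $\mathbb E[J_x^{\theta-1}]\le C(1+x^{\theta-1})$. In particular,

$$\mathcal I(0)=\tilde{\mathbb E}[I_\infty^\theta]=\frac\theta\rho\,\mathbb E[J^{\theta-1}]<\infty .$$

Take $u_0=0$ and $R=S$ in (4.4). For fixed $\delta$, $S\to\infty$ as $E\to0$, so $\tilde{\mathbb E}[I_S^\theta]\to\mathcal I(0)$. The Markov property, (4.2) and the bound $A_x\le x\,\omega(\delta)$ for $x\le S$ give

$$\tilde{\mathbb E}\big[I_S^\theta e^{A_S}\big]=\tilde{\mathbb E}\int_0^Se^{A_S}\,d(I_x^\theta)\le\frac{\mathcal I(\omega(\delta))}{1-\varepsilon(\delta)} .$$

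The right-hand side tends to $\mathcal I(0)$ as $\delta\to0$. So the factor $e^{A_S}$ in (4.4) is negligible in the iterated limit $E\to0$, then $\delta\to0$.

It remains to treat $G_E(\bar u(S))$. We have $G\le G_E\le u^{-\theta}$. Applying part (c) of the Lemma on a fine geometric grid, together with monotonicity of $h_E$, gives

$$\limsup_{E\to0}\ \sup_{[\delta,\delta']}G_E\le\sup_{[\delta,2\delta']}G\qquad(\delta<\delta'\le\infty).$$

Thus $G_E(\bar u(S))\le1+\sup G$ for small $E$. By (4.3) and (4.6), it tends to $c$ in probability in the iterated limit. Since $I_S^\theta\le I_\infty^\theta$ is integrable, both sides of (4.4), divided by $E^\theta$, have the same limit:

$$\Pi(E)\sim c\,\mathcal I(0)\,E^\theta=\frac{\theta c}{\rho}\,\mathbb E[J^{\theta-1}]\,E^\theta. \tag{4.7}$$

### 4.4 The constant

Let $z$ be the stationary process of §2.3, and let $0<s<\theta$. By (4.6), $\mathbb E[Z^{-s}]<\infty$. Between absorbers, $(e^{-sX}z^{-s})'=s\,e^{-sX}z^{1-s}$. At an absorber, $z^{-s}$ becomes $(z+v)^{-s}$. Integrate over $[0,x]$, multiply by $e^{sX(x)}$ and take expectations. Stationarity gives

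$$\big(\rho-\Lambda(s)\big)\,\mathbb E[Z^{-s}]=\mathbb E\big[sZ^{1-s}+\rho\,(Z+v)^{-s}\big]. \tag{4.8}$$

As $s\uparrow\theta$, (4.6) gives $\mathbb E[Z^{-s}]\sim\theta c/(\theta-s)$. Monotone and dominated convergence on the right-hand side then yield

$$\theta c\,\Lambda'(\theta)=\mathbb E\big[\theta Z^{1-\theta}+\rho\,(Z+v)^{-\theta}\big].$$

Together with (4.7), this proves (1.4).

**Remark.** The condition on the weights cannot be dropped. The lower bound $h(u)\ge c_0u^\theta$ near $0$ did not use it, and this bound forces $\mathbb E(Z+v)^{-\theta}=\infty$ when $\mathbb E\ln^+(1/v)=\infty$. If $G$ were bounded, (4.8) would then fail as $s\uparrow\theta$. Considering the first unit of time shows that $\Pi(E)\ge c_1h(c_1E)$ for some $c_1>0$. Hence $E^{-\theta}\Pi(E)$ is unbounded in that case.

## 5 The regime of large jumps

Put $\ell(u)=\bar{\mathsf n}\big(\max(1,\ln(1/u))\big)$. This function is non-decreasing, bounded, and regularly varying at $0$ with index $\theta$. For every $s>\theta$, Potter's bounds [11] give $a^s=o(\ell(a))$ and

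$$\ell(aY)\le C\,\ell(a)\,Y^s\qquad(a\le1\le Y). \tag{5.1}$$

### 5.1 Decomposition at the first large jump

Fix $b>1$, and let $X^b$ be $X$ with its jumps larger than $b$ removed. Its exponent $\Lambda^b\le\Lambda$ is finite and continuous on $[0,\infty)$. Write $\rho_\delta=\rho\,\mathbb P(v>\delta)$.

Choose $\delta_0>0$ with $\max(0,\Lambda(\theta)+\theta\delta_0)<\rho_{\delta_0}$. Then choose $s>\theta$ and $\delta\le\delta_0$, depending on $b$, with $\Lambda^b(s)+s\delta<\rho_\delta$.

Let $u$ solve (2.3) with $X^b$ in place of $X$, and let $S$ now be its exit time from $[0,\delta]$. This exit occurs no later than the first absorber of weight greater than $\delta$. Put $a=u_0+E$ and $W(x)=X^b(x)+\delta x$. Up to time $S$,

$$u\le a\,(Y-1)\quad\text{and}\quad u+E\le aY,\qquad\text{where}\quad Y(x)=1+e^{W(x)}+\int_0^xe^{W(x)-W(y)}dy .$$

By time reversal and (F3),

$$\int_0^\infty e^{-\rho_\delta x}\,\mathbb E[Y^s]\,dx<\infty,\qquad \int_0^\infty e^{-\rho_\delta x}\,\mathbb E[Y^\theta]\,dx\le M. \tag{5.2}$$

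The constant $M$ does not depend on $b$, because the increments of $W$ are at most those of $X(x)+\delta_0x$.

Suppose that $u$ exits above $\delta$. With probability bounded below, $aY$ then stays above $\delta/2$, and no absorber occurs, during a further fixed time. By (5.2) and Markov's inequality, such an exit has probability $O(a^s)$. Conditioning on the first removed jump therefore gives

$$h_E(u_0)=\mathbb E\int_0^Se^{-\bar{\mathsf n}(b)x}\,\mathcal Bh_E(u(x))\,dx+O(a^s),\qquad \mathcal Bh_E(u)=\int_{y>b}h_E(ue^y)\,\mathsf n(dy). \tag{5.3}$$

### 5.2 A uniform bound

For $0<E\le1$, let $\|h_E\|=\sup_uh_E(u)/\ell(u+E)$, which is finite. Split the integral $\mathcal Bh_E(u)$ at $y=\ln\frac1{u+E}-b$, and suppose first that $u+E$ is small, depending on $b$.

By (1.2), the lower part is at most $\varepsilon_b\|h_E\|\,\ell(u+E)$, where $\varepsilon_b\to0$ as $b\to\infty$. The upper part is at most $C_b\,\ell(u+E)$. For larger $u+E$ we simply use $\mathcal Bh_E\le\bar{\mathsf n}(b)$. Hence, for all $u$,

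$$\mathcal Bh_E(u)\le(\varepsilon_b\|h_E\|+C_b)\,\ell(u+E).$$

By (5.1), (5.2) and dominated convergence,

$$\int_0^\infty e^{-\rho_\delta x}\,\mathbb E\,\ell(aY)\,dx\le(M+1)\,\ell(a)\qquad\text{for small }a.$$

Use (5.3) for such $a$, and $h_E\le1$ otherwise. This gives

$$\|h_E\|\le(M+1)\,\varepsilon_b\|h_E\|+C_b' .$$

Taking $b$ large, we conclude that $\sup_{0<E\le1}\|h_E\|<\infty$.

### 5.3 The limit

Let $u_0=0$ and $E\to0$ in (5.3), with $b$ fixed. Eventually $S=x_1$, and for $x<x_1$

$$u(x)/E\to j(x):=\int_0^xe^{X^b(x)-X^b(y)}dy .$$

Consider the image of $\mathsf n/\ell(E)$ under $y\mapsto u(x)e^y$. By regular variation it converges, away from $0$, to the measure on $(0,\infty]$ with tail $(j/r)^\theta$ at $r$. For $\theta=0$ this is a unit mass at infinity. Since $h_E\downarrow h$, the upper part of $\mathcal Bh_E(u(x))/\ell(E)$ tends to

$$j^\theta\,\mathbb E_Z\big[\max(Z,\eta)^{-\theta}\big],\qquad \eta=e^{-b}\frac{j}{1+j},$$

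where the average is over an independent copy of $Z$.

By §5.2, the lower part is asymptotically at most $C\varepsilon_b(1+j)^\theta$, with $C$ independent of $b$. Equations (5.1) and (5.2) justify passing to the limit under the integral. So all limit points of $\Pi(E)/\ell(E)$ lie within $CM\varepsilon_b$ of

$$\int_0^\infty e^{-(\rho+\bar{\mathsf n}(b))x}\,\mathbb E\big[j(x)^\theta\max(Z,\eta)^{-\theta}\big]\,dx .$$

By (F2), this is at most $\rho^{-1}\mathbb E[J^\theta]\,\mathbb E[Z^{-\theta}]$. By Fatou's lemma it converges to that value as $b\to\infty$. The value is finite because $\Pi/\ell$ is bounded. This proves (1.5).

## 6 Some explicit cases

### 6.1 Gaussian force field

This case provides a check. Here $\Lambda_\pm(s)=2gs(s\pm\mu)$, so $\theta_\pm=(\nu\mp\mu)/2$ with $\nu=\sqrt{\mu^2+2\rho/g}$, and $\rho=2g\theta_+\theta_-$.

By Dufresne's identity [12], $1/(2gI_\infty)$ has the Gamma law of parameter $\nu$ under $\tilde{\mathbb P}$. Hence

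$$\mathcal I_\pm(0)=(2g)^{-\theta_\pm}\,\Gamma(\theta_\mp)/\Gamma(\nu).$$

The Laplace transform of $Z_+$ solves the zero-energy equation of [1], written in the Laplace variable:

$$(1+2gs)F''+2g(1-\mu)F'=\frac\rho s\,\mathbb E[1-e^{-sv}]\,F .$$

Let $F_0$ be the solution with $F_0(s)\sim(2gs)^{-\theta_+}$ at infinity. The transforms of $Z_+$ and $Z_-$ are $F_0(s)/F_0(0)$ and $(1+2gs)^{-\mu}F_0(s)/F_0(0)$. Comparing with (4.6), we find $c_\pm\Gamma(1+\theta_\pm)=(2g)^{-\theta_\pm}/F_0(0)$. Equations (1.3) and (4.7) give

$$N(E)\sim\frac{2g}{[\Gamma(\nu)F_0(0)]^2}\Big(\frac{E}{4g^2}\Big)^{\nu},$$

which is the formula proposed in [1].

### 6.2 Perfect absorbers

If $v=\infty$, then $Z=1/J$, and in regime I

$$\rho\,\Pi(E)\sim\frac{\theta\,\big(\mathbb E[J^{\theta-1}]\big)^2}{\Lambda'(\theta)}\,E^\theta .$$

For integer $\theta$, (4.8) gives $\mathbb E[J^{\theta-1}]=\prod_{i=1}^{\theta-1}i/(\rho-\Lambda(i))$. For other values this moment can be expressed through Bernstein–gamma functions [13].

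### 6.3 Force fields with jumps

In the first two examples we assume $\mathbb E\ln^+(1/v)<\infty$.

*Exponential jumps.* Let $2\Phi$ be a compound Poisson process of rate $\lambda$ with jump density $\frac\beta2e^{-\beta|y|}$. Then $\Lambda_\pm(s)=\lambda s^2/(\beta^2-s^2)$, and $N(E)\sim CE^\nu$ with

$$\nu=2\beta\sqrt{\frac{\rho}{\rho+\lambda}} .$$

*Tempered stable jumps.* Let $2\Phi$ be symmetric, with Lévy density proportional to $e^{-\beta|y|}|y|^{-1-\alpha}$, where $0<\alpha<2$. Then $\rho_c=\Lambda(\beta)$ is finite. For $\rho<\rho_c$ we are in regime I, and $\nu$ increases with $\rho$. For $\rho>\rho_c$ we are in regime II, and

$$N(E)\sim C\,E^{2\beta}\,|\ln E|^{-2-2\alpha}.$$

The exponent is thus frozen above the critical density $\rho_c$.

*Stable jumps.* If $\bar{\mathsf n}_\pm(y)=k_\pm y^{-\alpha}$ with $k_\pm>0$, then, whatever the weights,

$$N(E)\sim\frac{k_+k_-}{\rho\,|\ln E|^{2\alpha}} .$$

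## 7 Summary and concluding remarks

### 7.1 Disordered quantum mechanics

The factorisation (1.3) holds for every non-monotone Lévy force field. Its two factors correspond to the two absorber-free walls that confine a low-energy state. In regime I a wall is built by a sustained drift of the environment, and in regime II by a single jump.

Formulae (1.4) and (1.5) do not cover lattice force fields, the borderline case $\Lambda'(\theta)=\infty$, or jump tails that satisfy neither set of hypotheses. Equation (1.3) still holds in those cases. We have not treated monotone $\Phi$ or an infinite density of absorbers.

### 7.2 Sinai diffusion with absorbers

It remains to prove the last assertion of the Theorem. Comparing quadratic forms gives $T\ge\min(\xi,\pi e^{-1}E^{-1/2})$, with $\xi$ as in §4.3. Hence $N(E)=O(\sqrt E)$ at high energy, and $P(t)$ is finite. By (1.3)–(1.5), $N$ is regularly varying at $0$ with index $\nu$. Karamata's theorem [11] then gives $P(t)\sim\Gamma(1+\nu)N(1/t)$.

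| Force field | Return probability as $t\to\infty$ |
|---|---|
| Gaussian [1] | $C\,t^{-\sqrt{\mu^2+2\rho/g}}$ |
| Lévy, regime I for both signs | $C\,t^{-\theta_+-\theta_-}$, where $\Lambda_\pm(\theta_\pm)=\rho$ |
| Lévy, regime II for both signs | $C\,\bar{\mathsf n}_+(\ln t)\,\bar{\mathsf n}_-(\ln t)$ |
| Stable | $k_+k_-\,\rho^{-1}(\ln t)^{-2\alpha}$ |

For a driftless Gaussian force field, [1] found that $P(t)$ decays faster than in free diffusion once $\rho>g/8$. Such a threshold need not exist when the force field has jumps. In the first example of §6.3 with $\beta\le1/4$, and for stable force fields with jumps of both signs, the decay is slower than $t^{-1/2}$ at every density of absorbers.
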